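\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{deef}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tra}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\title[H\"older commutators and Dixmier traces]
{H\"older commutators and Dixmier traces:\\
From the Leibniz rule to Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gimperlein and Goffeng proved that the commutator of an operator of order $0$
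with a $C^\alpha$ function gains $\alpha$ derivatives, and used this to compute
all Dixmier traces of products of two Hankel operators with $C^{1/2}$ symbols.
We give short proofs of both theorems in their original generality. The Leibniz
rule and one kernel estimate replace the paradifferential calculus. A rank count
replaces the theory of modulated operators. The same arguments give the ordered
Lidskii formula, the measurability criterion for Weierstrass functions, and the
commutator estimate on noncommutative tori.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold of dimension $n$, the commutator of a classical
pseudo-differential operator $Q$ of order $0$ with a smooth function $a$ has
order $-1$. It gains one derivative, its singular values are $O(k^{-1/n})$, and
Connes' trace theorem evaluates the Dixmier trace of a product of $n$ such
commutators. Gimperlein and Goffeng \cite{GG} studied what remains of this picture
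when $a$ is only H\"older continuous. The commutator still gains derivatives and
Dixmier traces can still be computed, but they may depend on the extended limit.

In this note we derive their main theorems from the two identities
\[
[Q,a]\Phi=[Q\Phi,a]-Q[\Phi,a],\qquad S-GE=(S-G)+G(1-E).
\]
In the first, $\Phi$ is a smooth frequency cut-off, so that no singular kernel
occurs inside the commutators on the right. In the second, $S$ and $GE$ are two
finite rank approximations of an operator $G$. The left hand side bounds the rank
of their difference, and the right hand side bounds its singular values.

\subsection{H\"older functions, weak ideals and Dixmier traces}

We write $|a|_\alpha:=\sup_{x\neq y}|a(x)-a(y)|/\rd(x,y)^\alpha$ and
$\|a\|_{C^\alpha}:=\|a\|_\infty+|a|_\alpha$. On a closed Riemannian manifold $M$
with non-negative Laplacian $\Delta$, the Sobolev space $W^s(M)$ has the norm
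$\|\Lambda^su\|_{L^2}$, where $\Lambda:=(1+\Delta)^{1/2}$. The class $\Psi^0(M)$
consists of the operators of order $0$ and type $(1,0)$; they need not be
classical. Inner products are linear in the first variable, and $0\in\N$.

\begin{deef}[Weak ideals and Dixmier traces]
For a bounded operator $T$ on a Hilbert space, set
$\mu_k(T):=\inf\{\|T-R\|:\rank R\leq k\}$. The ideal $\Li^{p,\infty}$ is defined by
\[
\|T\|_{\Li^{p,\infty}}:=\sup_{k\geq0}\,(1+k)^{1/p}\mu_k(T)<\infty .
\]
An extended limit $\omega$, written $\lim_{N\to\omega}$, is a state on
$\ell^\infty(\N)$ that vanishes on $c_0(\N)$. The Dixmier trace $\tra_\omega$ is
the linear functional on $\Li^{1,\infty}$ with
\[
\tra_\omega(G)=\lim_{N\to\omega}\frac{1}{\log N}\sum_{k=0}^N\mu_k(G)
\quad\text{for }G\geq0 .
\]
\end{deef}

This is the definition used in \cite{GG}; no invariance of $\omega$ is assumed.
Besides elementary Fourier analysis, our proofs use the following textbook facts,
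see \cite[Section 18.1]{Ho} and \cite{Sh,Si}.

\begin{enumerate}
\item[(F1)] An operator $q(x,D)$ with $q\in S^0_{1,0}(\R^n\times\R^n)$ is bounded
on $L^2(\R^n)$, and its adjoint has the same form. An element of $\Psi^0(M)$ whose
kernel is compactly supported in $U\times U$, for a chart $U$, has this form in
coordinates.
\item[(F2)] For distributions supported in a fixed compact subset of a chart, the
norms of $W^s(M)$ and $W^s(\R^n)$ are equivalent. The eigenvalues
$\lambda_0\leq\lambda_1\leq\cdots$ of $\Lambda$ satisfy
$\lambda_k\geq c(1+k)^{1/n}$ for some $c>0$.
\item[(F3)] (Young's inequality.) On $\R^n$ or $\Z$, a kernel with
$|K(x,y)|\leq g(x-y)$ defines an operator on $L^2$ of norm at most $\|g\|_{L^1}$.
\item[(F4)] One has $\mu_{j+k}(S+T)\leq\mu_j(S)+\mu_k(T)$ and
$\mu_{j+k}(ST)\leq\mu_j(S)\mu_k(T)$. If $\rank X\leq r$, then
$|\tra X|\leq\sum_{k<r}\mu_k(X)$.
\end{enumerate}

\subsection{Main results}

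The three statements below are Theorem 3, Theorem 5 and Corollary 6 of \cite{GG},
in the numbering of the arXiv version.

\begin{mthm}\label{A}
Let $M$ be a closed Riemannian manifold of dimension $n$, let $Q\in\Psi^0(M)$,
and let $0<\alpha<1$ and $-\alpha<s<0$. For some $C=C(Q,\alpha,s)$ and all
$a\in C^\alpha(M)$,
\begin{enumerate}
\item[a)] $\|[Q,a]\|_{W^s(M)\to W^{s+\alpha}(M)}\leq C\|a\|_{C^\alpha}$,
\item[b)] $\|[Q,a]\|_{\Li^{n/\alpha,\infty}(L^2(M))}\leq C\|a\|_{C^\alpha}$.
\end{enumerate}
\end{mthm}

Give $S^1$ total mass $1$, put $e_l(z):=z^l$, and write $f_k:=\langle f,e_k\rangle$.
The Szeg\H{o} projection $P$ is the orthogonal projection onto the closed span of
$(e_l)_{l\geq0}$. We set $f_+:=Pf$ and $f_-:=f-f_+$.

\begin{mthm}\label{B}
Let $a,b\in C^{1/2}(S^1)$. Then $P[a,P][P,b]\in\Li^{1,\infty}$, and for every
extended limit $\omega$,
\begin{align*}
\tra_\omega(P[a,P][P,b])
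&=\lim_{N\to\omega}\frac1{\log N}\sum_{k=0}^N k\,a_kb_{-k}\\
&=\lim_{N\to\omega}\lim_{r\nearrow1}\int_{S^1\times S^1}
a_+(\bar\zeta)\,b_-(z)\,k_N(rz,\zeta)\,\frac{\rd\zeta}{2\pi i}\,\frac{\rd z}{2\pi i},
\end{align*}
where
\[
k_N(z,\zeta):=\frac1{\log N}\cdot\frac{1-(z\zeta)^{N+1}}{(1-z\zeta)^2}.
\]
\end{mthm}

We have written out the normalizing factors $2\pi i$, which are suppressed in
\cite{GG}. An operator in $\Li^{1,\infty}$ is called measurable if all Dixmier
traces agree on it.

\begin{mcor}\label{C}
For an integer $\gamma\geq2$ and $c\in\ell^\infty(\N)$, let
$W(z):=\sum_{m\geq0}\gamma^{-m/2}c_m(z^{\gamma^m}+z^{-\gamma^m})$. Then
$[P,W]^2\in\Li^{1,\infty}$, and this operator is measurable if and only if
$\frac1L\sum_{m=0}^Lc_m^2$ converges as $L\to\infty$.
\end{mcor}

We also obtain the ordered Lidskii formula \cite[Theorem 2.18]{GG} and the
estimate on noncommutative tori \cite[Theorem 4.12]{GG}. The residue formulas of
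\cite{GG} in higher dimensions and the results on contact manifolds are not
treated here.

\subsection{Earlier work on commutators and diagonal formulas}

The proof of Theorem \ref{A}a) in \cite{GG} follows Taylor, whose paper \cite{T3}
treats further function spaces and operators of other orders. It splits
multiplication by $a$ into Bony's three terms. It then quotes a paradifferential
commutator theorem \cite[Chapter I, Proposition 7.3]{T2} and bounds for the other
two terms \cite{T1}. Lenzmann--Schikorra \cite{LS} and D'Ancona \cite{DA} avoid
paraproducts in related estimates for particular convolution operators, by means
of harmonic extensions and square functions. Part b) also follows from
Rochberg--Semmes \cite{RS}; see Hyt\"onen \cite{Hy} for a recent simple route to
weak Schatten bounds at a critical exponent larger than $2$.

In the proof below the function $a$ is never decomposed or smoothed. The bound for
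its commutator with one frequency cut-off is classical, cf.\
\cite[Lemma 2.97]{BCD}, and so is the final summation over dyadic blocks. Our use
of the Leibniz rule is a variant of the familiar identity
$[F,a]|D|=[D,a]-F[|D|,a]$ for $D=F|D|$, cf.\ \cite[Section 4.1]{GG}. That identity
leads to Calder\'on's commutator theorem. With a cut-off in place of $|D|$, Young's
inequality suffices.

The proof of Theorem \ref{B} in \cite{GG} has three inputs: Theorem \ref{A}, the
eigenvalue comparison \cite[Lemma 11.2.10]{LSZ} from the theory of modulated
operators of Kalton--Lord--Potapov--Sukochev \cite{KLPS}, and a Littlewood--Paley
estimate for a tail sum. Goffeng--Usachev \cite[Theorem 3.5]{GU1} extend the
comparison to other weak ideals. Dixmier traces of Hankel operators have also been
approached through Besov norms \cite{EZ,GU2}.

Our proof needs none of the three inputs. Its only analytic ingredient is the rate
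of convergence of Fej\'er means; estimating Hankel operators by approximating the
symbol is standard \cite{Pe}. The idea of computing singular traces from finite
rank approximations is Pietsch's \cite{Pi1,Pi2}, and the factorization hypothesis
in Theorem \ref{lidskii} is adapted from \cite{GG,KLPS,LSZ}. What this note
contributes is the short route from these ideas to the theorems.

\subsection*{Contents of the paper}

Section \ref{secM} proves Theorem \ref{A} and the ordered Lidskii formula. Section
\ref{secS} proves Theorem \ref{B} and Corollary \ref{C}, independently of
Subsection \ref{subsob}. Section \ref{secT} treats noncommutative tori.

\section{Commutators and Dixmier traces on Riemannian manifolds}\label{secM}

\subsection{The gain of $\alpha$ derivatives}\label{subsob}

We begin on $\R^n$. Let $\Pi_j$ be the orthogonal projection of $L^2(\R^n)$ onto
the frequencies $2^{j-1}\leq|\xi|<2^j$ for $j\geq1$, and onto $|\xi|<1$ for $j=0$.
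By Plancherel's theorem,
\begin{equation}\label{norm}
\|u\|_{W^t}^2\asymp\sum_{j\geq0}2^{2tj}\|\Pi_ju\|_{L^2}^2,\qquad t\in\R .
\end{equation}

\begin{lem}\label{key}
Let $Q=q(x,D)$ with $q\in S^0_{1,0}(\R^n\times\R^n)$, and let $0<\alpha<1$. There
is a constant $C$ such that, for all bounded $a$ with $|a|_\alpha<\infty$,
\[
\|[Q,a]\Pi_j\|_{L^2\to L^2}\leq C|a|_\alpha2^{-\alpha j},\qquad j\geq0 .
\]
\end{lem}

\begin{proof}
Choose $\phi_0\in C_c^\infty(\R^n)$ equal to $1$ for $|\xi|\leq1$, and
$\phi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ for $\frac12\leq|\xi|\leq1$.
Put $\phi_j(\xi):=\phi(2^{-j}\xi)$ for $j\geq1$. The operators $\Phi_j:=\phi_j(D)$
satisfy $\Phi_j\Pi_j=\Pi_j$, and $Q\Phi_j$ has the kernel
\[
K_j(x,y)=\frac{2^{jn}}{(2\pi)^n}\int_{\R^n}\e^{i2^j(x-y)\cdot\eta}\,
q(x,2^j\eta)\,\phi_j(2^j\eta)\,\rd\eta .
\]
The function $\eta\mapsto q(x,2^j\eta)\phi_j(2^j\eta)$ is supported in a fixed
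ball. Since $|\partial_\xi^\nu q|\leq C_\nu(1+|\xi|)^{-|\nu|}$, each of its
derivatives is bounded uniformly in $x$ and $j$. Integrating by parts $n+1$ times,
we find
\begin{equation}\label{kernel}
|K_j(x,y)|\leq C\,2^{jn}(1+2^j|x-y|)^{-n-1}.
\end{equation}
The kernel of $[Q\Phi_j,a]$ is $K_j(x,y)(a(y)-a(x))$. Hence (F3) gives
\[
\|[Q\Phi_j,a]\|\leq C|a|_\alpha2^{-\alpha j}\int_{\R^n}\frac{|z|^\alpha\,\rd z}{(1+|z|)^{n+1}},
\]
and the integral is finite because $\alpha<1$. The case $q=1$ bounds $[\Phi_j,a]$
in the same way. As $Q$ is bounded on $L^2$, the lemma follows on multiplying
\begin{equation}\label{leibniz}
[Q,a]\Phi_j=[Q\Phi_j,a]-Q[\Phi_j,a]
\end{equation}
by $\Pi_j$ from the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
First let $Q$ and $a$ be as in Lemma \ref{key}. The lemma also applies to
$[Q,a]^*=-[Q^*,\bar a]$, and therefore
\begin{equation}\label{blocks}
\|\Pi_i[Q,a]\Pi_j\|\leq C|a|_\alpha2^{-\alpha\max(i,j)} .
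\end{equation}
The number $(s+\alpha)i-sj-\alpha\max(i,j)$ equals $s(i-j)$ if $i\geq j$, and
$-(s+\alpha)(j-i)$ if $i\leq j$. With $\delta:=\min(-s,s+\alpha)>0$ we obtain, for
$u\in L^2$,
\begin{equation}\label{sum}
2^{(s+\alpha)i}\|\Pi_i[Q,a]u\|\leq C|a|_\alpha\sum_{j\geq0}2^{-\delta|i-j|}\,2^{sj}\|\Pi_ju\| .
\end{equation}
By (F3) and \eqref{norm},
$\|[Q,a]u\|_{W^{s+\alpha}}\leq C|a|_\alpha\|u\|_{W^s}$. Since $L^2$ is dense in
$W^s$, this is a) on $\R^n$.

On $M$, choose a finite smooth partition of unity $(\chi_\nu)$ such that any two
of the supports lie in a common, possibly disconnected, chart. Sufficiently small
supports will do: two that meet lie in one geodesic ball, and two that do not meet
have disjoint coordinate neighbourhoods. It suffices to treat each term
$Q':=\chi_\nu Q\chi_{\nu'}$ of $Q$. Take a smooth $\chi$, compactly supported in
the chart and equal to $1$ on both supports. Then $[Q',a]=\chi[Q',\chi a]\chi$,
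and in coordinates $|\chi a|_\alpha\leq C\|a\|_{C^\alpha(M)}$. By (F1) and (F2),
the Euclidean estimate proves a).

Part b) now follows as in \cite{GG}. Taking $s=-\alpha/2$ in a), we can write
\begin{equation}\label{factor}
[Q,a]=\Lambda^{-\alpha/2}R\Lambda^{-\alpha/2},\qquad
\|R\|_{L^2\to L^2}\leq C\|a\|_{C^\alpha}.
\end{equation}
By (F4) and (F2),
$\mu_{2k}([Q,a])\leq\|R\|\lambda_k^{-\alpha}\leq C\|a\|_{C^\alpha}(1+k)^{-\alpha/n}$.
\end{proof}

\subsection{Dixmier traces by counting ranks}

Let $(e_l)_{l\geq0}$ be an orthonormal sequence, not necessarily complete, in a
Hilbert space. Denote by $E_N$ the orthogonal projection onto the span of
$e_0,\dots,e_N$.

\begin{thm}[Ordered Lidskii formula]\label{lidskii}
Let $0<\beta\leq1$, and let $A$ and $B$ be bounded operators such that
\[
\mu_k(A)=O(k^{\beta-1})\quad\text{and}\quad\|B(1-E_N)\|=O(N^{-\beta}).
\]
Then $G:=AB\in\Li^{1,\infty}$, and for every extended limit $\omega$,
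\begin{equation}\label{diag}
\tra_\omega(G)=\lim_{N\to\omega}\frac1{\log N}\sum_{l=0}^N\langle Ge_l,e_l\rangle .
\end{equation}
\end{thm}

\begin{proof}
We have $\mu_{N+1}(B)\leq\|B(1-E_N)\|$, so $G\in\Li^{1,\infty}$ by (F4). The
positive and negative parts of $\operatorname{Re}G$ and $\operatorname{Im}G$ give a
decomposition $G=\sum_{m=0}^3i^mG_m$ with $0\leq G_m\in\Li^{1,\infty}$. Form $S_N$
from this sum by keeping, in the spectral expansion of each $G_m$, only the $N+1$
largest eigenvalues. Then
\[
\rank S_N\leq4(N+1),\qquad\|S_N-G\|=O(N^{-1}),\qquad
\tra_\omega(G)=\lim_{N\to\omega}\frac{\tra S_N}{\log N},
\]
the last equality being the definition of $\tra_\omega$. The operator
\[
S_N-GE_N=(S_N-G)+AB(1-E_N)
\]
has rank at most $5(N+1)$. So (F4) yields
\[
|\tra S_N-\tra(GE_N)|\leq5(N+1)\|S_N-G\|+\|B(1-E_N)\|\sum_{k<5(N+1)}\mu_k(A).
\]
The sum is $O(N^\beta)$ because $\beta>0$, and hence the right hand side is
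bounded. Since $\tra(GE_N)=\sum_{l=0}^N\langle Ge_l,e_l\rangle$, this proves
\eqref{diag}.
\end{proof}

\begin{remark}
Let $V\in\Li^{p,\infty}$ be positive and injective, with $1\leq p<\infty$. An
operator that is weakly $V$-modulated in the sense of \cite{GG} has the form $AV$,
where $\mu_k(A)=O(k^{1/p-1})$. Taking $B=V$, $\beta=1/p$ and the ordered eigenbasis
of $V$, we recover \cite[Theorem 2.18]{GG}.
\end{remark}

\begin{remark}
Consider $G=T[Q_1,a_1]\cdots[Q_m,a_m]$ on $L^2(M)$, where $T$ is bounded,
$Q_j\in\Psi^0(M)$, $a_j\in C^{\alpha_j}(M)$, $0<\alpha_j<1$ and $\sum_j\alpha_j=n$.
Insert \eqref{factor} for the last commutator, and let $B:=\Lambda^{-\alpha_m/2}$
be the rightmost factor. By Theorem \ref{A}b), (F2) and (F4), the hypotheses of
Theorem \ref{lidskii} hold with $\beta=\alpha_m/(2n)$ in the ordered eigenbasis of
$\Delta$. Thus \eqref{diag} computes $\tra_\omega(G)$ in that basis.
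\end{remark}

\section{Hankel operators on the circle}\label{secS}

From now on $e_l(z)=z^l$, and $E_N$ is again the projection onto the span of
$e_0,\dots,e_N$. The Hankel operator with symbol $f$ is $H_f:=(1-P)fP$.

\subsection{The trace formula for $C^{1/2}$ symbols}

\begin{lem}\label{fejer}
If $f\in C^{1/2}(S^1)$, then $\|H_f(1-E_N)\|=O(N^{-1/2})$.
\end{lem}

\begin{proof}
Let $p$ be the convolution of $f$ with the Fej\'er kernel
\[
F_N(t)=\frac{\sin^2(Nt/2)}{N\sin^2(t/2)}\leq\min\Big(N,\frac{\pi^2}{Nt^2}\Big),
\qquad|t|\leq\pi .
\]
It is a trigonometric polynomial of degree less than $N$, so $H_p(1-E_N)=0$. As
$F_N$ is non-negative with mean $1$,
\[
\|H_f(1-E_N)\|\leq\|f-p\|_\infty
\leq|f|_{1/2}\int_{-\pi}^\pi|t|^{1/2}F_N(t)\,\frac{\rd t}{2\pi}=O(N^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The operator in question is $G=Pa(1-P)bP=H_{\bar a}^*H_b$. Lemma \ref{fejer} gives
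$\mu_{N+1}(H_{\bar a}^*)=\mu_{N+1}(H_{\bar a})=O(N^{-1/2})$. So Theorem
\ref{lidskii} applies with $A=H_{\bar a}^*$, $B=H_b$ and $\beta=\frac12$. For
$l\geq0$ we have $H_fe_l=\sum_{k>l}f_{-k}e_{l-k}$, whence
\[
d_l:=\langle Ge_l,e_l\rangle=\langle H_be_l,H_{\bar a}e_l\rangle=\sum_{k>l}a_kb_{-k}.
\]
These series converge absolutely because $a,b\in L^2$. Adding them gives
\begin{equation}\label{minsum}
\sum_{l=0}^Nd_l=\sum_{k\geq1}\min(k,N+1)\,a_kb_{-k}=\sum_{k=0}^Nk\,a_kb_{-k}+(N+1)d_N .
\end{equation}
Since $e_N=(1-E_{N-1})e_N$, Lemma \ref{fejer} also shows that
$|d_N|\leq\|H_be_N\|\,\|H_{\bar a}e_N\|=O(N^{-1})$. The first formula now follows
from \eqref{diag}.

For the second formula, fix $r<1$ and put $w=rz\zeta$ in the expansion
\[
\frac{1-w^{N+1}}{(1-w)^2}=\sum_{k\geq1}\min(k,N+1)\,w^{k-1},
\]
which then converges uniformly on $S^1\times S^1$. For $k\geq1$,
\[
\int_{S^1}a_+(\bar\zeta)\zeta^{k-1}\frac{\rd\zeta}{2\pi i}=a_k,\qquad
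\int_{S^1}b_-(z)z^{k-1}\frac{\rd z}{2\pi i}=b_{-k}.
\]
The double integral in the theorem therefore equals
\[
\frac1{\log N}\sum_{k\geq1}\min(k,N+1)\,r^{k-1}a_kb_{-k}.
\]
By dominated convergence and \eqref{minsum}, it tends to
$(\log N)^{-1}\sum_{l=0}^Nd_l$ as $r\nearrow1$. Another application of
\eqref{diag} completes the proof.
\end{proof}

\subsection{Weierstrass functions and measurability}

The corollary is deduced from Theorem \ref{B} much as in \cite{GG}.

\begin{proof}[Proof of Corollary \ref{C}]
For $0<h\leq1$, splitting the sum according to whether $\gamma^mh\leq1$ gives
\[
|W(\e^{ih}z)-W(z)|\leq2\|c\|_\infty\sum_{m\geq0}\gamma^{-m/2}\min(2,\gamma^mh)=O(h^{1/2}).
\]
Hence $W\in C^{1/2}(S^1)$. The unitary involution $Ju(z):=\bar zu(\bar z)$ commutes
with $W$ and satisfies $JPJ=1-P$. With $G:=PW(1-P)WP$, it follows that
$[P,W]^2=-G-JGJ$. Set $x_L:=\frac1L\sum_{m=0}^Lc_m^2$ and
$L(N):=\lfloor\log_\gamma N\rfloor$. By Theorem \ref{B} and unitary invariance,
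$[P,W]^2\in\Li^{1,\infty}$ and
\[
\tra_\omega([P,W]^2)=-2\lim_{N\to\omega}\frac1{\log N}\sum_{\gamma^m\leq N}c_m^2
=-\frac2{\log\gamma}\lim_{N\to\omega}x_{L(N)} .
\]
Every cluster point of a bounded sequence is its limit along some free
ultrafilter. So all extended limits agree on a bounded sequence exactly when it
converges. Finally, $L(N)$ is non-decreasing and takes every value in $\N$, so
$(x_{L(N)})_N$ converges exactly when $(x_L)_L$ does.
\end{proof}

\section{Commutators on noncommutative tori}\label{secT}

The proof of the next theorem in \cite{GG} uses noncommutative paraproducts,
interpolation, and an operator-valued version of Calder\'on's commutator theorem.
The argument of Subsection \ref{subsob} dispenses with all three.

Let $(U^k)_{k\in\Z^n}$ be the standard orthonormal basis of $L^2(\T^n_\theta)$, and
let $S$ be the spinor space, with Clifford multiplication
$c:\R^n\to\operatorname{End}S$. On $L^2(\T^n_\theta)\otimes S$, a bounded function
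$m:\R^n\to\operatorname{End}S$ defines the multiplier
$M_m(U^k\otimes v):=U^k\otimes m(k)v$. The Sobolev space $W^s(\T^n_\theta,S)$ is
given by the weights $(1+|k|)^s$. The phase of the Dirac operator is
$F_\theta=M_q$, where $q$ is smooth, $q(0)=0$, and $q(\xi)=c(\xi)/|\xi|$ for
$|\xi|\geq1$. The torus action is implemented by the unitaries
$V_t(U^k\otimes v):=\e^{ik\cdot t}U^k\otimes v$, $t\in\R^n$. An element
$a\in C(\T^n_\theta)$ acts as $a\otimes1$. It belongs to $C^\alpha(\T^n_\theta)$ if
its orbit is $\alpha$-H\"older in norm, that is, if $\|[V_t,a]\|\leq C_a|t|^\alpha$.

\begin{thm}
Let $0<\alpha<1$, $-\alpha<s<0$ and $a\in C^\alpha(\T^n_\theta)$. Then
$[F_\theta,a]$ extends to a bounded operator
$W^s(\T^n_\theta,S)\to W^{s+\alpha}(\T^n_\theta,S)$.
\end{thm}

\begin{proof}
For $m\in C_c^\infty(\R^n,\operatorname{End}S)$, put
$\check m(t):=(2\pi)^{-n}\int\e^{it\cdot\xi}m(\xi)\,\rd\xi$. Fourier inversion gives
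$M_m=\int(1\otimes\check m(t))V_{-t}\,\rd t$ in the strong sense. As $a$ commutes
with $1\otimes\check m(t)$,
\[
\|[M_m,a]\|\leq C_a\int_{\R^n}\|\check m(t)\|\,|t|^\alpha\,\rd t .
\]
For $m=q\phi_j$ and for $m=\phi_j$, the right hand side is $O(2^{-\alpha j})$, by
\eqref{kernel} applied to each matrix entry. Let $\Phi_j:=M_{\phi_j}$, and let
$\Pi_j$ be the multiplier by the indicator function of the $j$-th frequency
region from Subsection \ref{subsob}. The identity \eqref{leibniz} gives
$\|[F_\theta,a]\Pi_j\|=O(2^{-\alpha j})$. The same holds for $F_\theta^*=M_{q^*}$
and $a^*$. Thus \eqref{blocks} and \eqref{sum} hold with $F_\theta$ and $C_a$ in
place of $Q$ and $|a|_\alpha$. Since \eqref{norm} is valid for
$W^t(\T^n_\theta,S)$, the theorem follows from (F3).
\end{proof}

\end{document}
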